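# Closed-loop network games converge to the mean field game as soon as the degrees diverge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study monotone $N$-player stochastic differential games, with or without common noise. We prove that the Nash system is globally solvable, with Lipschitz bounds independent of $N$, under a weak-interaction condition that does not involve $N$. Consequently, closed-loop equilibria on networks of degree $K$ converge to the mean field game whenever $K\to\infty$. The best previous result for nonlinear games required $K\gg\sqrt N$. For pairwise interactions, the mean square error per player is $O(1/K)$, and the gap between closed-loop and open-loop equilibria is $O(1/K^2)$. Both rates are sharp.

## 1. Introduction

Lacker and Soret [LS] asked for which sequences of interaction graphs the usual mean field game (MFG) remains the correct limit. The expected answer is that the degrees only need to diverge. The difficult case is that of closed-loop equilibria, where each player's feedback depends on the whole network.

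**Previous results.**

- On the complete graph, closed-loop convergence was proved by Cardaliaguet, Delarue, Lasry and Lions [CDLL] and by Lacker [La].
- Delarue [De] treated a linear-quadratic model on dense Erdős–Rényi graphs. Lacker and Soret [LS] confirmed the expected answer for one linear-quadratic model on vertex-transitive graphs.
- For nonlinear games, the best result I know is due to Cirant, Jackson and Redaelli [CJR], building on [CR1]. Let $\delta_i$ bound the squared norm of the gradient of player $i$'s costs in the other players' states. They compare closed-loop and open-loop equilibria when $(\max_i\delta_i)\sum_i\delta_i$ is small. On a $K$-regular graph they obtain the MFG limit for open-loop equilibria when $K\to\infty$, but for closed-loop equilibria only when $K/\sqrt N\to\infty$. They ask whether this condition can be relaxed [CJR, §1.2].
- Other recent work on sparse networks concerns open-loop equilibria [CR2], games satisfying a contraction condition [NT], or short horizons [Re].

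**What is new.** We replace $K/\sqrt N\to\infty$ by the optimal condition $K\to\infty$. This holds on any horizon, under either displacement or Lasry–Lions monotonicity. The equilibrium is constructed, and the estimates hold, for every degree above a constant independent of $N$.

**Method.** Ahuja, Ren and Yang [ARY], following Peng and Wu [PW], treat an equilibrium as a monotone forward-backward SDE in a Hilbert space. Monotonicity gives a Lipschitz bound on the decoupling function, and continuation gives global solvability. We use this idea in the Hilbert space $\ell^2$ over the players.

The closed-loop equations are not monotone, because they contain the opponents' reactions. This term has size $\sqrt N/K$ in $\ell^2$, which explains the earlier threshold. We show that its *derivative* is nevertheless of order $K^{-1/2}$, for all $N$. The reason is that, by symmetry of second derivatives, its worst part is a martingale integrand of the backward equation for the cross gradients $(D_ku^i)_{k\ne i}$. The scheme of assuming and then improving a bound on the Nash system, and the row estimate in (8), come from [CR1, CJR].

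## 2. Results

Fix $d\ge1$, $T>0$, $\sigma>0$, $\sigma_0\ge0$ and $\Lambda\ge1$. Player $i\in\{1,\dots,N\}$ controls
$$dX^i_t=\alpha^i_t\,dt+\sqrt{2\sigma}\,dW^i_t+\sqrt{2\sigma_0}\,dW^0_t\tag{1}$$
in $\mathbb R^d$ and minimizes
$$\mathbb E\Big[\int_0^T\big(L^i(X^i_t,\alpha^i_t)+F^i(X_t)\big)dt+G^i(X_T)\Big].$$
The Brownian motions and $X_0\in L^2$ are independent and generate the filtration. Write $\mathbb E_t$ for conditional expectation. Each $L^i$ is convex in $\alpha$, and $H^i(x,p)=\sup_\alpha\{-\alpha\cdot p-L^i(x,\alpha)\}$.

Put $n=Nd$, $D_j=D_{x^j}$ and $\mathcal D=\sigma\sum_j\Delta_j+\sigma_0\sum_{j,k}\operatorname{tr}D_{jk}$. The Nash system is
$$-(\partial_t+\mathcal D)u^i+H^i(x^i,D_iu^i)+\sum_{j\ne i}D_pH^j(x^j,D_ju^j)\cdot D_ju^i=F^i,\qquad u^i(T)=G^i.\tag{2}$$
A *solution* is continuous on $[0,T]\times\mathbb R^n$, is $C^{1,2}$ for $t<T$, and has bounded second space derivatives. By the usual verification argument, the feedbacks $a^i=-D_pH^i(x^i,D_iu^i)$ form a closed-loop Nash equilibrium. We denote its states and controls by $(X^*,\alpha^*)$.

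**Notation.** We write $|\cdot|$ for the Euclidean (Hilbert–Schmidt) norm and $\|\cdot\|$ for the operator norm. Matrices are $N\times N$ arrays of $1\times d$ or $d\times d$ blocks. The block diagonal of $B$ is $\operatorname{dg}B$, and
$$\operatorname{off}B=B-\operatorname{dg}B,\qquad \operatorname{row}B=\max_i|B_{i\cdot}|,\qquad \operatorname{col}B=\max_k|B_{\cdot k}|.$$
The inequality $B\ge-\kappa$ means $\xi\cdot B\xi\ge-\kappa|\xi|^2$ for all $\xi$. The derivative in the direction $\xi$ is $\partial_\xi$. Set
$$f=(D_iF^i)_i,\qquad g=(D_iG^i)_i,\qquad \hat F=\operatorname{off}\,(D_kF^i)_{i,k},\qquad \hat G=\operatorname{off}\,(D_kG^i)_{i,k}.$$

**(A1) Regularity.** Each $H^i$ is $C^3$, with second and third derivatives bounded by $\Lambda$, and $D_{pp}H^i\ge\Lambda^{-1}$. The functions $F^i,G^i$ are $C^2$, and $\|Df\|,\|Dg\|,\|\hat F\|,\|\hat G\|\le\Lambda$.

**(A2) Weak interaction.** For $B\in\{\hat F,\hat G\}$ and all $\xi\in\mathbb R^n$,
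$$\operatorname{row}B\le\varepsilon,\qquad \operatorname{col}B\le\varepsilon,\qquad |\partial_\xi B|\le\varepsilon|\xi|.$$

**(A3) Monotonicity.** One of the following holds.

- **(D)** $D_{xx}H^i\le0$ for all $i$, and $Df,Dg\ge-\kappa$.
- **(LL)** $\operatorname{off}Df,\ \operatorname{off}Dg\ge-\kappa$, and for all $i$ we have $|f^i|,|g^i|\le\Lambda$ and $|D_xH^i(x,p)|\le\Lambda(1+|p|)$.

For two solutions of (1) starting from $X_0$, define
$$\mathcal E(X,X')=\frac1N\,\mathbb E\Big[\sup_{t\le T}|X_t-X'_t|^2+\int_0^T|\alpha_t-\alpha'_t|^2dt\Big].$$

**Theorem 1.** There are $\varepsilon_0,C>0$, depending only on $d,T,\sigma,\Lambda$, such that the following holds for every $N$. Assume (A1)–(A3) with $0<\varepsilon\le\varepsilon_0$ and $0\le\kappa\le\varepsilon_0$.

(a) System (2) has a unique solution. The map $x\mapsto(D_iu^i(t,x))_i$ is $C$-Lipschitz for every $t$.

(b) Every open-loop Nash equilibrium with square-integrable controls satisfies $\mathcal E(X^*,X^{\rm OL})\le C\varepsilon^4$.

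### Networks

Let $w_{ij}\ge0$ satisfy $w_{ii}=0$, $\sum_jw_{ij}=1$ and $\sum_iw_{ij}\le\Lambda$. Put
$$m^i_x=\sum_jw_{ij}\delta_{x^j},\qquad \eta^2=\max_i\sum_j(w_{ij}^2+w_{ji}^2).$$
On a $K$-regular graph with uniform weights, $\eta^2=2/K$.

Let $H^i=H$ be as in (A1), and let $F^i=\mathcal F(x^i,m^i_x)$ and $G^i=\mathcal G(x^i,m^i_x)$ be $C^2$. Assume that the Lions derivative $D_m\mathcal F$ is bounded by $\Lambda$. Assume also that $D_x\mathcal F$ and $D_m\mathcal F$ are $\Lambda$-Lipschitz in all variables, with the distance $W_2$ on measures. Assume the same for $\mathcal G$. Let the $X_0^i$ be i.i.d. with a fixed law.

An *MFG solution* is a square-integrable pair $(\bar X,\bar Y)$, adapted to $(X^1_0,W^1,W^0)$, such that $\bar X$ solves (1) for $i=1$ with control $-D_pH(\bar X,\bar Y)$ and
$$\bar Y_t=\mathbb E_t\Big[D_x\mathcal G(\bar X_T,\mu_T)+\int_t^T\big(D_x\mathcal F(\bar X_s,\mu_s)-D_xH(\bar X_s,\bar Y_s)\big)ds\Big],$$
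where $\mu_t=\operatorname{Law}(\bar X_t\mid W^0)$. By [ARY], there is exactly one when $L$ is jointly convex and $\mathcal F,\mathcal G$ are displacement monotone. Fix an MFG solution, and let $(\bar X^i,\bar Y^i)$ be its copies driven by $(X^i_0,W^i,W^0)$. From now on, $\bar X=(\bar X^i)_i$ and $\bar Y=(\bar Y^i)_i$.

**Theorem 2 (universality).** There is $\eta_0>0$, depending only on $d,T,\sigma,\Lambda$, with the following property. Consider network games with $\eta\le\eta_0$ that satisfy (A3) with $\kappa\le\eta_0$, possibly after each player's cost is multiplied by a constant $c_i\in[1,\Lambda]$. Then (2) has a unique solution, $\mathcal E(X^*,X^{\rm OL})\le C\eta^4$, and
$$\mathcal E(X^*,\bar X)\to0\quad\text{as }\eta\to0,\ \text{uniformly in }N\text{ and }w.$$
If both costs are pairwise, that is, of the form $\int\varphi(x,y)\,m(dy)$, then $\mathcal E(X^*,\bar X)\le C'\eta^2$, with $C'$ independent of $N$ and $w$.

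**Example (D).** Let $H$ be concave in $x$. Take costs $\int\psi(x-y)\,m(dy)$, where $\psi\in C^2$ is even, convex and Lipschitz, with bounded Hessian. If $w$ is symmetric, then $f$ and $g$ are gradients of convex functions, so (D) holds with $\kappa=0$. This is the benchmark for which [CJR] pose their question.

The same holds on any graph with degrees in $[K,\Lambda K]$, with $w_{ij}=\mathbf 1_{i\sim j}/\deg i$ and $c_i=\deg i/K$. In particular, Theorem 2 covers Erdős–Rényi graphs with $Np/\log N\to\infty$, with high probability.

**Example (LL).** Take $H=|p|^2/2$ and a symmetric $w$ with least eigenvalue $-\lambda$. Take pairwise costs given by positive definite kernels with bounded first and second derivatives. The Schur product theorem gives (LL) with $\kappa=C\lambda$. This covers two-sided spectral expanders.

**Theorem 3 (sharpness).** Take any $K$-regular graph, with $d=1$, $\sigma_0=0$, $X_0=0$, $L=\alpha^2/2$, $F=0$ and
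$$G^i(x)=\frac1K\sum_{j\sim i}\big(\psi(x^i-x^j)+2x^j\big),\qquad \psi(x)=\sqrt{1+x^2}.$$
There are $K_0,c,C>0$, depending only on $T,\sigma$, such that for $K\ge K_0$,
$$\frac cK\le\mathcal E(X^*,\bar X)\le\frac CK,\qquad \frac c{K^2}\le\mathcal E(X^*,X^{\rm OL})\le\frac C{K^2}.$$

**Scope.** As in [CJR], monotonicity is imposed on the $N$-player game, cross gradients are bounded, and the closed-loop equilibrium is the one given by (2). Compared with their closed-loop estimate, we also use third derivatives of $H$, and column, operator and Lipschitz bounds on $\hat F,\hat G$. The bounds on $\hat F,\hat G$ are automatic in their benchmark. Our constants are not uniform as $\sigma\to0$.

## 3. Two estimates for backward equations

**Lemma 4.** Let $Y$ be a continuous process on $[t,T]$ with values in a Euclidean space, with $\mathbb E\sup|Y|^2<\infty$. Suppose that $dY=-b\,ds+d\mathsf M$ on $[t,T)$, where $\mathsf M$ is a continuous local martingale. Suppose also that, for some processes $z,r\ge0$,
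$$d\operatorname{tr}\langle\mathsf M\rangle\ge2\sigma z^2ds,\qquad |b|\le\lambda(|Y|+z)+r.$$
Then
$$\sup_s\mathbb E|Y_s|^2+\mathbb E\int_t^Tz^2\le C(\lambda,\sigma,T)\,\mathbb E\Big[|Y_T|^2+\int_t^Tr^2\Big].$$

*Proof.* We have $2|Y||b|\le\sigma z^2+r^2+\beta|Y|^2$ with $\beta=2\lambda+\lambda^2/\sigma+1$. Apply Itô's formula to $e^{\beta s}|Y_s|^2$ and localize. ∎

The next lemma is the linear form of the monotone stability estimate of [PW, ARY].

**Lemma 5.** Let $B,Q,\mathsf H$ be bounded adapted matrix processes, and let $Q_*$ be a random matrix. Assume
$$\|B\|,\|Q\|,\|Q_*\|,\|\mathsf H\|\le C_0,\qquad \mathsf H\ge C_0^{-1},\qquad Q,Q_*\ge-\kappa.$$
Let $\xi,\zeta$ be bounded continuous processes, deterministic at time $t$, with
$$\dot\xi=B\xi-\mathsf H\zeta,\qquad d\zeta=-(B^\top\zeta+Q\xi+\rho)\,ds+d\mathsf M,\qquad \zeta_T=Q_*\xi_T,$$
where $\mathsf M$ is a local martingale. Put $\varrho^2=\mathbb E\int_t^T|\rho|^2$. There are $\kappa_1,C_1>0$, depending only on $C_0,T$, such that $\kappa\le\kappa_1$ implies $|\zeta_t|\le C_1(|\xi_t|+\varrho)$.

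*Proof.* We may assume $\varrho<\infty$, so $\mathsf M$ is a true martingale. Put $y^2=\mathbb E\sup|\xi|^2$ and $q^2=\mathbb E\int|\zeta|^2$. Gronwall's lemma and Lemma 4 give
$$y\le C(|\xi_t|+q),\qquad |\zeta_t|\le C(y+\varrho).$$
Itô's formula gives
$$\xi_t\cdot\zeta_t=\mathbb E\Big[\xi_T\cdot Q_*\xi_T+\int_t^T\big(\zeta\cdot\mathsf H\zeta+\xi\cdot Q\xi+\xi\cdot\rho\big)ds\Big].$$
Thus $q^2\le C(|\xi_t||\zeta_t|+\kappa y^2+y\varrho)$, and so
$$y^2\le C\big(|\xi_t|^2+|\xi_t|(y+\varrho)+\kappa y^2+y\varrho\big).$$
For small $\kappa$, this yields $y\le C(|\xi_t|+\varrho)$, and the claim follows. ∎

## 4. The gradient system

For a solution of (2), put
$$v=(D_iu^i)_i,\qquad P=\operatorname{off}\,(D_ku^i)_{i,k},\qquad V=Dv=S+A,$$
where $S=\operatorname{dg}V$ and $A=\operatorname{off}V$. The matrix $S$ is symmetric. By symmetry of second derivatives,
$$\text{for }j\ne k,\text{ the entries of }A_{jk}\text{ are those of }D_jP_{jk}.\tag{3}$$

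Let $H_x=(D_xH^i(x^i,v^i))_i$. Let $H_{pp},H_{px},H_{xx}$ be the block-diagonal matrices of second derivatives at the same points, where $H_{px}$ is the $x$-Jacobian of $D_pH$. Then
$$Da=-H_{pp}V-H_{px}.$$
Define
$$\mathcal L=\partial_t+\mathcal D+a\cdot D,\qquad \Gamma=P\,Da,\qquad \gamma=(\Gamma_{ii}^\top)_i\in\mathbb R^n.$$
Differentiating (2) gives
$$\mathcal Lv+f-H_x+\gamma=0,\qquad v(T)=g,\tag{4}$$
$$\mathcal LP+\hat F+\operatorname{off}\Gamma=0,\qquad P(T)=\hat G.\tag{5}$$

We also regard (4)–(5) as a system for an unknown $U=(v,P)$, with $a^i=-D_pH^i(x^i,v^i)$. Call $U$ *regular* on a closed time interval if $U$ and $DU$ are continuous, and $DU$ and $P$ are bounded. In this section only, constants may depend on $N$ and on all the data.

**Lemma 6.** Assume (A1) and (A2).

(i) Let $U_1=(v_1,P_1)\in C^1$ satisfy $|v_1(0)|,\operatorname{Lip}U_1,\sup|P_1|\le b_0$. There is $\tau>0$, depending only on $b_0$ and the data, such that the equations in (4)–(5) have a unique regular solution on $[t_1-\tau,t_1]$ with $U(t_1)=U_1$. It satisfies $\|Dv\|\le\operatorname{Lip}v_1+1$.

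(ii) A regular solution of (4)–(5) on $[t_*,T]$ is $C^{1,2}$ for $t<T$, and there $DU\in W^{1,2}_{p,\rm loc}$ for all $p<\infty$. It is the gradient of a solution of (2) on $[t_*,T]$.

*Proof.* (i) Write the system as $\mathcal LU+\ell+b=0$, with $\ell=(f-H_x,\hat F)$ and $b=(\gamma,\operatorname{off}\Gamma)$. Let $\mathcal K$ be the set of regular $U$ for which $|v(t,0)|$, $\operatorname{Lip}U(t)$ and $|P|$ are at most $b_0+1$. It is complete for the norm
$$\|U\|_*=\sup_{t,x}\frac{|U|+|DU|}{1+|x|}.$$
Given $U\in\mathcal K$, let $X$ be the diffusion (1) with feedback $a$, started at $(t,x)$. Define
$$\tilde U(t,x)=\mathbb E\Big[U_1(X_{t_1})+\int_t^{t_1}(\ell+b)(s,X_s)\,ds\Big].$$
This solves the linear equation $\mathcal L\tilde U+\ell+b=0$.

The functions $a,\ell$ are Lipschitz and $b$ is bounded, uniformly over $\mathcal K$. The flow has derivative at most $e^{C\tau}$, and the Bismut–Elworthy–Li formula gives
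$$|D_x\mathbb E\phi(X_s)|\le C(s-t)^{-1/2}\big(\mathbb E|\phi(X_s)|^2\big)^{1/2}.\tag{6}$$
Hence $\operatorname{Lip}\tilde U\le e^{C\tau}\operatorname{Lip}U_1+C\sqrt\tau$, and the same bound holds for $\tilde v$ with $v_1$ in place of $U_1$. Also $|\tilde v(t,0)|,|\tilde P|\le b_0+C\sqrt\tau$. Duhamel's formula for $\partial_t+\mathcal D$ shows that $D\tilde U$ is continuous up to $t_1$. So $\tilde U\in\mathcal K$ for small $\tau$.

For two inputs $U,U'$, the difference $\tilde U-\tilde U'$ solves a linear equation with operator $\mathcal L$ and zero terminal value. Its source is bounded by $C(1+|x|)\|U-U'\|_*$. By (6),
$$\|\tilde U-\tilde U'\|_*\le C\sqrt\tau\,\|U-U'\|_*.$$
This proves existence. Any two regular solutions lie in a common $\mathcal K$ after $b_0$ is enlarged, so uniqueness follows on successive short intervals.

(ii) The function $(\partial_t+\mathcal D)U$ is locally bounded. Interior $L^p$ estimates make $DU$ locally Hölder, and Schauder estimates then give $U\in C^{1,2}$. Now $(\partial_t+\mathcal D)U$ is $C^1$ in $x$, so $DU\in W^{1,2}_{p,\rm loc}$.

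Let $u^i(t,x)$ be player $i$'s expected cost under the feedback $a$. It is a classical solution of $\mathcal Lu^i+L^i(x^i,a^i)+F^i=0$. Let $\xi_s$ solve
$$\dot\xi_s=Da(s,X_s)\,\xi_s,\qquad \xi_t=\xi.\tag{7}$$
Differentiate the cost along the flow, using $D_xL^i=-H_x^i$ and $D_\alpha L^i=-v^i$. This gives
$$\partial_\xi u^i=\mathbb E\Big[DG^i\xi_T+\int_t^T\big(DF^i\xi_s-H^i_x\cdot\xi^i_s-v^i\cdot\dot\xi^i_s\big)ds\Big].$$
By (4) and (5), Itô's formula for $v^i\cdot\xi_s^i+P_{i\cdot}\xi_s$ gives the same expression for $v^i\cdot\xi^i+P_{i\cdot}\xi$ at $(t,x)$. So $U$ is the gradient of $u$, and $u$ solves (2). ∎

By (ii), the Itô–Krylov formula applies to $DU(s,X_s)$.

## 5. Estimates independent of $N$

Throughout this section, (A1) and (A2) hold with $\varepsilon\le1$, and $U$ is a regular solution on $[t_*,T]$ with
$$\|V\|\le M.$$
Constants $C$ depend only on $d,T,\sigma,\Lambda$, and constants $C_M$ may also depend on $M$. Integrands are evaluated along the diffusion $X$ with feedback $a$, started at an arbitrary point $(t,x)$. Note that $\|Da\|\le C_M$, and that the martingale part of $\phi(s,X_s)$ has quadratic variation at least $2\sigma|D\phi|^2ds$.

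**Lemma 7.** We have
$$\|P\|\le C_M,\qquad \operatorname{row}P\le C_M\varepsilon,\qquad \operatorname{col}P\le C_M\varepsilon.\tag{8}$$

*Proof.* By (5),
$$P(t,x)=\mathbb E\Big[\hat G(X_T)+\int_t^T(\hat F+\operatorname{off}\Gamma)\,ds\Big].$$
Since $\|\operatorname{off}\Gamma\|\le2\|\Gamma\|\le C_M\|P\|$, Gronwall's lemma gives the first bound.

For the second, apply Lemma 4 to $P_{i\cdot}$, using $|\Gamma_{i\cdot}|\le C_M|P_{i\cdot}|$.

For the third, write
$$\Gamma_{\cdot k}=-P_{\cdot k}(H_{pp}S+H_{px})_{kk}-PH_{pp}A_{\cdot k}.$$
By (3), $|A_{\cdot k}|\le|DP_{\cdot k}|$. The first bound therefore gives $|\Gamma_{\cdot k}|\le C_M(|P_{\cdot k}|+|DP_{\cdot k}|)$. Apply Lemma 4 to $P_{\cdot k}$ with $z=|DP_{\cdot k}|$. ∎

The next proposition is the main step. Put $\Theta=(v,P/\varepsilon)$ and $R=D\gamma$.

**Proposition 8.** Let $\xi_s$ be either the solution of (7) or the constant $\xi$. Then
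$$|\partial_\xi P|\le C_M\varepsilon|\xi|,\qquad \mathbb E\int_t^T|R\,\xi_s|^2ds\le C_M\varepsilon^2|\xi|^2.\tag{9}$$
For constant $\xi$ we also have
$$\mathbb E\int_t^T|\mathcal L\partial_\xi P|^2ds\le C_M\varepsilon^2|\xi|^2.\tag{10}$$
Finally, pointwise,
$$\operatorname{row}A\le C_M\varepsilon,\qquad |\gamma^i|\le C_M\varepsilon,\qquad |\gamma|^2\le C_MN\varepsilon^4.\tag{11}$$

*Proof.* Differentiate $\Gamma=-P(H_{pp}V+H_{px})$:
$$\partial_\xi\Gamma=(\partial_\xi P)Da-P(\partial_\xi H_{pp})V-P\,\partial_\xi H_{px}-PH_{pp}\partial_\xi S-PH_{pp}\partial_\xi A.$$
The first term has norm at most $C_M|\partial_\xi P|\le C_M\varepsilon|\partial_\xi\Theta|$.

For a block-diagonal matrix $B$,
$$|PB|^2=\sum_k|P_{\cdot k}B_{kk}|^2\le(\operatorname{col}P)^2|B|^2.$$
The $j$th blocks of $\partial_\xi H_{pp}$ and $\partial_\xi H_{px}$ are bounded by $C(|\xi^j|+|(V\xi)^j|)$. By (8), the second and third terms are therefore at most $C_M\varepsilon|\xi|$. In the same way, the fourth is at most $C_M\varepsilon|\partial_\xi D\Theta|$.

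For the fifth term, use $\|P\|\le C_M$ and (3), which gives
$$|\partial_\xi A|\le|\partial_\xi DP|\le\varepsilon|\partial_\xi D\Theta|.$$
Altogether,
$$|\partial_\xi\Gamma|\le C_M\,\varepsilon\,\big(|\xi|+|\partial_\xi\Theta|+|\partial_\xi D\Theta|\big).\tag{12}$$

By (4) and (5), $\mathcal L\Theta+\Psi=0$, where
$$\Psi=\big(f-H_x+\gamma,\ (\hat F+\operatorname{off}\Gamma)/\varepsilon\big).$$
By (A1), (A2) and (12),
$$|\partial_\xi\Psi|\le C_M\big(|\xi|+|\partial_\xi\Theta|+|\partial_\xi D\Theta|\big),\qquad |\partial_\xi\Theta(T)|\le C|\xi|.\tag{13}$$
For a fixed direction $\xi$, differentiating the equation gives
$$\mathcal L\partial_\xi\Theta+\partial_{(Da)\xi}\Theta+\partial_\xi\Psi=0.\tag{14}$$

First let $\xi_s$ solve (7), so that $|\xi_s|\le C_M|\xi|$. The process $Y_s=(\partial_{\xi_s}\Theta)(s,X_s)$ has drift $-\partial_{\xi_s}\Psi$, because the motion of $\xi_s$ cancels the middle term of (14). By (13), Lemma 4 applies with $z=|\partial_{\xi_s}D\Theta|$ and gives
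$$|\partial_\xi\Theta(t,x)|^2+\mathbb E\int_t^T|\partial_{\xi_s}D\Theta|^2ds\le C_M|\xi|^2.\tag{15}$$
Since $(t,x,\xi)$ is arbitrary, $\Theta$ is $C_M$-Lipschitz.

The middle term of (14) is therefore bounded by $C_M|\xi|$. Lemma 4 now gives (15) for the constant direction as well. Estimates (9) and (10) follow from (12)–(15).

By (3) and (9), $|A_{j\cdot}|\le|D_jP|\le C_M\varepsilon$. Since $P_{ii}=0$, we have $\Gamma_{ii}=-P_{i\cdot}H_{pp}A_{\cdot i}$, so $|\gamma^i|\le C_M\varepsilon|A_{\cdot i}|$. The bounds $|A_{\cdot i}|\le C_M$ and $\sum_i|A_{\cdot i}|^2=|A|^2\le C_MN\varepsilon^2$ complete the proof of (11). ∎

Monotonicity now removes the dependence on $M$.

**Proposition 9.** There are $C_*\ge\Lambda$ and $\kappa_*>0$, depending only on $d,T,\sigma,\Lambda$, with the following property. For each $M$ there is $\varepsilon(M)>0$, independent of $N$ and $t_*$, such that (A3) with $\kappa\le\kappa_*$ and $\varepsilon\le\varepsilon(M)$ implies $\|V\|\le C_*$.

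*Proof.* Choose $\varepsilon(M)$ so that $C_M\varepsilon\le1$ for each of the finitely many constants $C_M$ used below. Differentiating (4) gives
$$\mathcal LV=VH_{pp}V+VH_{px}+H_{px}^\top V+H_{xx}-Df-R.\tag{16}$$
Let $\xi_s$ solve (7).

*Case (D).* Put $\zeta_s=V\xi_s$. By (16), the pair $(\xi,\zeta)$ satisfies the system of Lemma 5 with
$$\mathsf H=H_{pp},\quad B=-H_{px},\quad Q=Df-H_{xx},\quad Q_*=Dg,\quad \rho=R\xi_s.$$
By (9), $|V(t,x)\xi|\le C_1(1+C_M\varepsilon)|\xi|\le2C_1|\xi|$.

*Case (LL).* We first bound $S$. By (4) and (11), $|\mathcal Lv^i|\le C(1+|v^i|)$. Since $|g^i|\le\Lambda$, Lemma 4 gives
$$\mathbb E\int_t^T|S_{ii}|^2\le\mathbb E\int_t^T|Dv^i|^2\le C.\tag{17}$$
Put $\Xi=\operatorname{dg}(AH_{pp}A)-\operatorname{dg}R$. The diagonal part of (16) is
$$\mathcal LS=SH_{pp}S+SH_{px}+H_{px}^\top S+H_{xx}-\operatorname{dg}Df+\Xi.\tag{18}$$
Use (11), and use (9) with the $d$ constant coordinate directions of player $i$. This gives
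$$|(AH_{pp}A)_{ii}|\le C_M\varepsilon,\qquad \mathbb E\int_t^T|R_{ii}|^2\le C_M\varepsilon^2.\tag{19}$$
By (17)–(19),
$$|S_{ii}(t,x)|\le C+C\,\mathbb E\int_t^T\big(1+|S_{ii}|^2+|\Xi_{ii}|\big)ds\le C.$$
So $\|S\|\le C$, with $C$ independent of $M$.

To bound $A$, subtract (18) from (16):
$$\mathcal LA=-A\,Da+(H_{pp}S+H_{px})^\top A-\operatorname{off}Df-R-\Xi.$$
Hence $\xi_s$ and $\zeta_s=A\xi_s$ satisfy the system of Lemma 5 with $\mathsf H=H_{pp}$ and
$$B=-H_{pp}S-H_{px},\quad Q=\operatorname{off}Df,\quad Q_*=\operatorname{off}Dg,\quad \rho=(R+\Xi)\xi_s.$$

Estimates (9) and (19) control every part of $\rho$ except $(\operatorname{dg}R)\xi_s$. For that part, use $|\xi^i_s|^2\le2|\xi^i|^2+2T\int_t^s|\dot\xi^i_r|^2dr$. The bound (19) holds from every starting point, so Fubini's theorem and the Markov property give
$$\mathbb E\int_t^T|R_{ii}|^2|\xi^i_s|^2ds\le C_M\varepsilon^2\Big(|\xi^i|^2+\mathbb E\int_t^T|\dot\xi^i_r|^2dr\Big).$$
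Summing over $i$, we obtain $\mathbb E\int|\rho|^2\le C_M\varepsilon^2|\xi|^2$. Lemma 5 gives $\|A\|\le2C_1$, with $C_1$ independent of $M$. ∎

## 6. Proof of Theorem 1

Take $M=C_*+1$ and $\varepsilon_0=\min\{1,\kappa_*,\varepsilon(M)\}$.

**Existence.** Suppose a regular solution exists on $[t_*,T]$ with $\|V\|\le M$. This is true for $t_*=T$. By Proposition 9, in fact $\|V\|\le C_*$.

Estimates (8) and (9) bound $|P|$ and $\operatorname{Lip}U$ independently of $t_*$. By (4),
$$|(\partial_t+\mathcal D)v|\le C'(1+|x|+|v(t,0)|),$$
where $C'$ depends on the game but not on $t_*$. Duhamel's formula and Gronwall's lemma then bound $|v(t,0)|$ independently of $t_*$.

Lemma 6(i) therefore extends the solution by a time step independent of $t_*$, and the extension satisfies $\|V\|\le C_*+1=M$. Finitely many steps reach time $0$. Lemma 6(ii) gives a solution of (2).

**Uniqueness.** The gradient of any solution of (2) is continuous up to $T$ by interpolation, and solves (4)–(5) in $W^{1,2}_{p,\rm loc}$. The row estimate in Lemma 7 needs only linear growth of $P$, so $P$ is bounded. By Duhamel's formula, $DU$ is continuous up to $T$. Thus $U$ is regular, and it is unique by Lemma 6(i). Equation (2) then determines $u$. This proves (a).

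All estimates of Section 5 now hold with $C$ in place of $C_M$. Part (b) is a special case of the following statement.

**Proposition 10.** Under the hypotheses of Theorem 1, let $(X,Y)$ be a square-integrable adapted pair. Suppose that $X$ solves (1) from $X_0$ with $\alpha^i=-D_pH^i(X^i,Y^i)$, and that
$$Y^i_t=\mathbb E_t\Big[g^i(X_T)+r^i_*+\int_t^T\big(f^i(X_s)-D_xH^i(X^i_s,Y^i_s)+r^i_s\big)ds\Big].$$
Then
$$\mathcal E(X^*,X)\le C\varepsilon^4+\frac CN\,\mathbb E\Big[|r_*|^2+\int_0^T|r_s|^2ds\Big].$$

*Proof.* Put $e_t=Y_t-v(t,X_t)$. Then $e_T=r_*$ and $|\alpha_t-a(t,X_t)|\le C|e_t|$. The drift of $v(t,X_t)$ is $\mathcal Lv+V(\alpha-a)$. By (4), the drift of $e$ is therefore bounded by $C|e|+|r|+|\gamma|$. Lemma 4 and (11) give
$$\sup_t\mathbb E|e_t|^2\le CN\varepsilon^4+C\,\mathbb E\Big[|r_*|^2+\int_0^T|r_s|^2ds\Big].$$
Since $|\alpha_t-\alpha^*_t|\le C(|e_t|+|X_t-X^*_t|)$, Gronwall's lemma finishes the proof. ∎

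The first-order conditions for an open-loop equilibrium are exactly this system with $r=0$ and $r_*=0$. This proves (b). ∎

## 7. Proof of Theorem 2

We first check (A1) and (A2). We have $\hat F_{ij}=w_{ij}D_m\mathcal F(x^i,m^i_x,x^j)^\top$. Hence $\operatorname{row}\hat F,\operatorname{col}\hat F\le\Lambda\eta$, and Schur's test gives $\|\hat F\|\le C$.

For $x,y\in\mathbb R^n$, put $\theta_i=|x^i-y^i|+W_2(m^i_x,m^i_y)$. Since $W_2^2(m^i_x,m^i_y)\le\sum_jw_{ij}|x^j-y^j|^2$, we have $\sum_i\theta_i^2\le C|x-y|^2$. It follows that $|f(x)-f(y)|\le C|x-y|$ and
$$|\hat F(x)-\hat F(y)|^2\le C\sum_{i,j}w_{ij}^2\big(\theta_i^2+|x^j-y^j|^2\big)\le C\eta^2|x-y|^2.$$
The same bounds hold for $G$. So (A1) and (A2) hold with a larger $\Lambda$ and with $\varepsilon=C\eta$.

Multiplying player $i$'s cost by $c_i$ replaces $H$ by $c_iH(x,p/c_i)$, and multiplies $u^i$ and $\bar Y^i$ by $c_i$. It leaves the equilibria unchanged and affects only the constants. We therefore omit the $c_i$. Theorem 1 applies once $\eta_0$ is small.

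The MFG copies satisfy the hypothesis of Proposition 10 with
$$r^i_t=D_x\mathcal F(\bar X^i_t,\mu_t)-D_x\mathcal F(\bar X^i_t,m^i_{\bar X_t}),$$
and with $r^i_*$ defined in the same way from $\mathcal G$ at time $T$. These errors are bounded by $\Lambda W_2(m^i_{\bar X_t},\mu_t)$.

Take any sequence of networks and vertices $i$ with $\eta\to0$. Given $W^0$, the $\bar X^j_t$ are i.i.d. with law $\mu_t$. For bounded $\phi$, it follows that
$$\mathbb E\Big|\int\phi\,d(m^i_{\bar X_t}-\mu_t)\Big|^2\le\eta^2\sup|\phi|^2.$$
By truncation, the difference of the second moments also tends to $0$ in $L^1$. Hence $W_2^2(m^i_{\bar X_t},\mu_t)$ tends to $0$ in probability and is uniformly integrable, so its expectation tends to $0$. That expectation is at most $4\mathbb E|\bar X^1_t|^2$. Dominated convergence in $t$ and Proposition 10 give $\mathcal E(X^*,\bar X)\to0$.

For pairwise costs, $r^i_t$ is a sum over $j\neq i$ with weights $w_{ij}$. Its terms are independent and centered given $(W^0,\bar X^i_t)$, and have uniformly bounded second moments. The same holds for $r^i_*$. Thus $\mathbb E|r^i_t|^2+\mathbb E|r^i_*|^2\le C'\eta^2$, which gives the stated rate. ∎

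## 8. Proof of Theorem 3

Here $g^i=K^{-1}\sum_{j\sim i}\psi'(x^i-x^j)$, so (D) holds with $\kappa=0$, and we may take $\varepsilon^2=C/K$. The MFG solution and the open-loop equilibrium exist by [ARY, PW] and convexity. The upper bounds follow from Theorem 2. By (4),
$$-\alpha^*_t=\mathbb E_t\Big[g(X^*_T)+\int_t^T\gamma(s,X^*_s)\,ds\Big].\tag{20}$$

**Distance to the MFG.** Put
$$h(x,y)=\psi'(x-y)-\int\psi'(x-z)\,\mu_T(dz),\qquad q^i=\frac1K\sum_{j\sim i}h(\bar X^i_T,\bar X^j_T).$$
The MFG controls satisfy $-\bar\alpha_t=\mathbb E_t[g(\bar X_T)-q]$. Comparing with (20) and using (11),
$$\frac1N\int_0^T\mathbb E|\mathbb E_tq|^2dt\le C\,\mathcal E(X^*,\bar X)+\frac C{K^2}.$$
Given $W^i$, the summands of $\mathbb E_tq^i$ are independent and centered. The left side therefore equals
$$\frac1K\int_0^T\mathbb E\big|\mathbb E_th(\bar X^1_T,\bar X^2_T)\big|^2dt.$$
The integrand does not depend on the graph, and it tends to $\mathbb E\,h(\bar X^1_T,\bar X^2_T)^2$ as $t\uparrow T$. This limit is positive: $\psi'$ is strictly increasing, and $\bar X^1_T$ is not constant, since it is a Gaussian plus a bounded variable. Hence $\mathcal E(X^*,\bar X)\ge c/K$ for large $K$.

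**Distance to the open-loop equilibrium.** Write $P_t,A_t,\gamma_t$ for the values at $(t,X^*_t)$. We have $\sum_i\gamma^i_t=-\operatorname{tr}(P_tA_t)$. At the terminal time,
$$\sum_i\gamma^i_T=\frac1{K^2}\sum_i\sum_{j\sim i}\big((2-\psi')\psi''\big)(X^{*,i}_T-X^{*,j}_T).$$
By (20) and (11), $|\alpha^{*,i}|\le C$. So each difference $X_T^{*,i}-X_T^{*,j}$ lies in a fixed bounded interval with probability at least $1/2$. Since $2-\psi'\ge1$ and $\psi''>0$, we get $\mathbb E\sum_i\gamma^i_T\ge cN/K$.

We now show that this bound persists near $T$. By (5), (8), (9) and (11), each of $|P|,|A|,|DP|,|\mathcal LP|$ is at most $C\sqrt{N/K}$. Hence
$$\mathbb E|P_T-P_t|^2\le C(T-t)N/K.$$
By (3) and (10), $\mathbb E_t\int_t^T|\mathcal LA|^2\le CN/K$, so
$$|A_t-\mathbb E_tA_T|^2\le C(T-t)N/K.$$
Insert these bounds into the identity
$$P_tA_t-\mathbb E_t[P_TA_T]=P_t(A_t-\mathbb E_tA_T)+\mathbb E_t[(P_t-P_T)A_T].$$
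Taking traces and expectations gives
$$\mathbb E\sum_i\gamma^i_t\ge\big(c-C\sqrt{T-t}\big)\frac NK.$$

Since $\psi'$ is odd, $\sum_ig^i\equiv0$. The open-loop controls $-\mathbb E_tg^i(X_T^{\rm OL})$ therefore sum to zero. By (20), there is $\tau>0$, depending only on $T,\sigma$, such that
$$\Big|\mathbb E\sum_i(\alpha^{*,i}_t-\alpha^{{\rm OL},i}_t)\Big|\ge c\,(T-t)\frac NK\qquad\text{for }T-\tau\le t\le T.$$
By Cauchy–Schwarz, $N^{-1}\mathbb E|\alpha^*_t-\alpha^{\rm OL}_t|^2\ge c^2(T-t)^2/K^2$ on this interval. Integrating in $t$ completes the proof. ∎
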